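# Wireless Network Simplification: The Number of Relays Needed to Approach Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a source reaches a destination over Gaussian channels through $N$ relays arranged in $L$ layers, and that only $k$ relays may be switched on. We determine how large $k$ must be to retain nearly all of the capacity. If the channel matrix of every hop has rank at most $d$, then some $k$ relays approximately achieve a fraction $1-O(dL^2/k)$ of the capacity. This fraction does not depend on $N$ or on the channel gains, and it holds for both full-duplex and half-duplex relays. We construct networks in which every choice of $k\ge dL^2$ relays loses a fraction $\Omega(dL^2/k)$. Hence the worst-case number of relays needed for a fraction $1-\varepsilon$ is $\Theta(dL^2/\varepsilon)$. With $L=1$, this settles the order of the loss in diamond networks with a multi-antenna source and destination. We then refine the guarantee for single-antenna half-duplex diamond networks, where the best fraction known to hold for all $N$ was $1/2$. We prove that the worst-case fraction lies between $\frac{k-1}{k+1}$ and $\frac{k}{k+2}$, which determines the required number of relays to within one. Our proofs rest on an antenna selection rule for MIMO channels that describes nested families of cuts with few bits.

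## I. Introduction

Suppose that many wireless relays are available between a source and a destination. Schemes that use all of them come within a constant gap of the capacity [2], [3], but each active relay costs energy and coordination. Network simplification asks how much of the capacity a small subnetwork can keep.

Ezzeldin, Sengupta and Fragouli [1] answered this question for a single route. They viewed each cut as a MIMO channel, showed that a few selected antennas control its value, and turned the absence of a good route into a cut of small value. The resulting fraction decreases with the size of the network.

In this paper we ask a different question: how many relays are needed to keep a fraction $1-\varepsilon$? For single-antenna full-duplex (FD) diamond networks, the answer is about $1/\varepsilon$, however many relays are available [4]. To our knowledge, no bound independent of the network size was known for half-duplex (HD) relays, for general multi-antenna terminals, or for more than one layer.

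We prove such a bound in all these settings, with the correct order. If there are $L$ relay layers and every hop has rank at most $d$, the answer is $\Theta(dL^2/\varepsilon)$. In a diamond network the rank condition holds automatically, with $d$ the larger of the numbers of antennas at the source and the destination. For single-antenna HD diamond networks we also find the leading constant: about $2/\varepsilon$ relays are needed, twice as many as in FD.

At the core of the proofs is the idea of [1], applied to many cuts at once. A cut of a subnetwork is summarized by a few selected antennas. If its value is far below the capacity, then the relays that these antennas fail to span must carry a large flow. Submodularity lets us arrange the offending cuts in a nested family, and nested families have so few summaries that a random sample of relays defeats all of them.

### A. Related Work

For single-antenna FD diamond networks, Nazaroglu, Özgür and Fragouli [4] proved the tight fraction $k/(k+1)$. The multi-antenna problem was taken up in [5], which treats special cases, such as two antennas at each terminal with links of equal capacity.

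For single-antenna HD diamond networks, Brahma and Fragouli [6] showed that two relays achieve half of the approximate capacity. Cardone, Ezzeldin, Fragouli and Tuninetti [7] proved the fraction $k/N$, which is tight for $k=N-1$. They also gave examples approaching $1/4$ for $k=1$ and $1/2$ for $k=2$. Jain, Mohajer and Cardone [8] solved the case $k=1$ for every $N$. For $k\ge3$ and large $N$, we know of no earlier guarantee above $1/2$.

Several of our tools come from elsewhere. The selection rule uses maximal-volume submatrices [9]. Lemma 2 is a form of the node-flow theorem of Raja and Viswanath [10], and Lemma 1 uses standard uncrossing. Lemma 3(ii) is a version of the sampling lemma of Gärtner and Welzl [11]. The counting in Lemma 4 follows sample compression [12]. Our examples extend the staircase networks of [4], [7]. General $\varepsilon$-net bounds [13] contain a factor $\log(1/\varepsilon)$ that cannot be removed [14]; we avoid it by using the nested structure of cuts.

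### B. Paper Organization

Section II gives the model and two lemmas on cuts. Section III states the results. Section IV develops the MIMO selection rule. Section V treats layered networks, and Section VI treats HD diamond networks. Section VII concludes. Three lemmas are proved in the Appendices.

## II. System Model and Preliminaries

Logarithms are in base 2. For a vector $x$ and a set $Q$, we write $x(Q)=\sum_{i\in Q}x_i$.

The relay set $\mathcal N=[1:N]$ is partitioned into layers $\mathcal V_1,\dots,\mathcal V_L$. Each relay has one antenna. The antennas of the source form $\mathcal V_0$, and those of the destination form $\mathcal V_{L+1}$. For $l\in[0:L]$, layer $l+1$ receives
$$\mathbf Y_{l+1}=\mathbf H_l\mathbf X_l+\mathbf Z_{l+1},$$
with unit power constraints and i.i.d. $\mathcal{CN}(0,1)$ noise. The network has *rank at most $d$* if every $\mathbf H_l$ has rank at most $d$.

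For $A,B\subseteq\mathcal N$, let $\mathbf H_l^{A,B}$ be the submatrix of $\mathbf H_l$ with columns in $A\cup\mathcal V_0$ and rows in $B\cup\mathcal V_{L+1}$. Define
$$\phi(A,B)=\sum_{l=0}^L\phi_l(A,B),\qquad \phi_l(A,B)=\log\det\!\big(\mathbf I+\mathbf H_l^{A,B}(\mathbf H_l^{A,B})^\dagger\big).$$

**Property 1.** Each $\phi_l$ is nonnegative and nondecreasing in both arguments, and
$$\phi(A,B)+\phi(A',B')\ge\phi(A\cup A',B\cap B')+\phi(A\cap A',B\cup B').$$

This is standard [2], [10]. With i.i.d. Gaussian inputs, $\phi(A,B)$ differs by modular terms from the joint entropy of the outputs at $B\cup\mathcal V_{L+1}$ and the inputs at $\mathcal N\setminus A$, and joint entropy is submodular.

A *schedule* $\lambda$ is a distribution on pairs $(T,R)$, the sets of transmitting and listening relays. In HD we require $T=\mathcal N\setminus R$. In FD any pair is allowed, and $T=R=\mathcal N$ is optimal. Put
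$$\phi^\lambda(A,B)=\mathbb E\,\phi(A\cap T,B\cap R).$$
This function also satisfies Property 1. The *approximate capacity* of the subnetwork with relay set $K$ is
$$\overline{\mathsf C}(K)=\max_\lambda\ \min_{A\subseteq K}\ \phi^\lambda(A,K\setminus A),\qquad \overline{\mathsf C}=\overline{\mathsf C}(\mathcal N).$$
It differs from the Shannon capacity by a gap independent of the channel gains [2], [3]. As in [1], we state our results for this quantity.

The following notion measures how much a network depends on relays that we may later discard. Let $U\subseteq\mathcal N$. A *$U$-partition* is a partition $(A,O,B)$ of $\mathcal N$ with $O\subseteq U$. Here $A$ is on the source side, $B$ is on the destination side, and $O$ is switched off. A vector $x\ge0$ indexed by $U$ *certifies the rate $c$ under $\lambda$* if
$$\phi^\lambda(A,B)+x(O)\ge c\qquad\text{for every $U$-partition }(A,O,B).\tag{1}$$
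One may think of $x_i$ as the flow through relay $i$. Taking $O=U$ gives
$$\overline{\mathsf C}(\mathcal N\setminus U)\ge c-x(U).\tag{2}$$

A *$U$-chain of width $\tau$* is a family of $U$-partitions $(A_u,O_u,B_u)$, $u\in[0,1)$, of the following form. Each relay $i$ has times $0\le a_i\le b_i\le1$ with $b_i-a_i\le\tau$. It lies in $A_u$ for $u<a_i$, in $O_u$ for $a_i\le u<b_i$, and in $B_u$ for $u\ge b_i$.

**Lemma 1.** Fix $\lambda$, $U$, $c$ and $\rho\ge0$. If no $x$ with $x(U)\le\rho$ certifies $c$ under $\lambda$, then there is a $U$-chain of some width $\tau\in[0,1]$ such that
$$\int_0^1\phi^\lambda(A_u,B_u)\,du+\tau\rho<c.$$

**Lemma 2.** Under an optimal schedule, the rate $\overline{\mathsf C}$ is certified by some $x$ indexed by $\mathcal N$ with $x(\mathcal N)\le L\overline{\mathsf C}$.

Both lemmas are proved in Appendix A. They use only Property 1 and the decomposition of $\phi$ into hops.

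## III. Main Results

**Theorem 1.** In every FD or HD layered network with $N$ relays, $L$ relay layers and rank at most $d$, and for every $k\ge1$, there is a set $K$ of at most $k$ relays such that
$$\overline{\mathsf C}(K)\ge\Big(1-\frac{c_0\,dL^2}{k}\Big)\overline{\mathsf C}-6dL\log(1+dN)\log k,\tag{3}$$
where $c_0$ is a universal constant. Moreover, in either mode and for all $d$, $L$ and $k\ge dL^2$, there are such networks, with $N$ fixed and $\overline{\mathsf C}$ arbitrarily large, in which every set $K$ of at most $k$ relays satisfies
$$\overline{\mathsf C}(K)\le\Big(1-\frac{dL^2}{5k}\Big)\overline{\mathsf C}.\tag{4}$$

Thus, for $\varepsilon<1/5$, the number of relays needed to guarantee a fraction $1-\varepsilon$ up to a constant gap is $\Theta(dL^2/\varepsilon)$. The proof gives $c_0=12360$, which we have not tried to optimize.

**Remark 1.** A diamond network with $n_s$ source antennas and $n_d$ destination antennas has $L=1$ and rank at most $\max(n_s,n_d)$. So $O(\max(n_s,n_d)/\varepsilon)$ relays suffice for all channel matrices.

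Our second result concerns HD diamond networks in which every node has one antenna. Let $\ell_i$ be the capacity of the link from the source to relay $i$, and $r_i$ that of the link from relay $i$ to the destination. Following [6]–[8], we replace $\phi$ by
$$\widehat\phi(A,B)=\max_{i\in B}\ell_i+\max_{i\in A}r_i,$$
where an empty maximum is zero. We denote the resulting approximate capacities by $\widehat{\mathsf C}(K)$ and $\widehat{\mathsf C}$. The function $\widehat\phi$ satisfies Property 1, and $0\le\overline{\mathsf C}(K)-\widehat{\mathsf C}(K)\le2\log N$.

**Theorem 2.** In every single-antenna HD diamond network, and for every $k\ge1$, there is a set $K$ of at most $k$ relays such that
$$\widehat{\mathsf C}(K)\ge\frac{k-1}{k+1}\,\widehat{\mathsf C}.$$
Moreover, no fraction that holds for all such networks can exceed
$$\alpha_k=1-\frac{1}{2\lfloor k/2\rfloor+2}-\frac{1}{2\lceil k/2\rceil+2}\ \le\ \frac{k}{k+2}.$$

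**Remark 2.** The least number of relays that guarantees a fraction $1-\varepsilon$ is therefore $\lceil2/\varepsilon\rceil-2$ or $\lceil2/\varepsilon\rceil-1$. We do not determine which. The values $\alpha_1=1/4$ and $\alpha_2=1/2$ are known to be exact [6]–[8].

The last theorem is the MIMO selection rule.

**Theorem 3.** In a layered network of rank at most $d$, one can assign to each $Q\subseteq\mathcal N$ a subset $\beta_t(Q)\subseteq Q$ of at most $dL$ relays with the following properties.

(a) If $\beta_t(Q)\subseteq Q'\subseteq Q$, then $\beta_t(Q')=\beta_t(Q)$.

(b) For $I=\beta_t(Q)$, define the *span* $\langle I\rangle_t=\{i\in\mathcal N:\beta_t(I\cup\{i\})=I\}$. Then for all $A\supseteq I$ and all $B$,
$$\phi(A\cup\langle I\rangle_t,B)\le\phi(A,B)+dL\log(1+dN).$$

There is also a rule $\beta_r$, with spans $\langle\cdot\rangle_r$, that has the same properties for the second argument of $\phi$.

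**Remark 3.** In [1, Lemma 1], a few antennas preserve the capacity of one MIMO channel up to a constant. Here one selection works for all receiving sets and all additional transmitters. This lets us apply it in every state of an HD schedule.

## IV. A Selection Rule for MIMO Channels

### A. Proof of Theorem 3

For $i\in\mathcal V_l$, let $\mathbf h_i$ be the corresponding column of $\mathbf H_l$. Consider the subsets of $\mathcal V_l$ whose columns are linearly independent. Order them first by cardinality, then by the volume spanned by their columns, and break ties in a fixed way. Let $\beta_t(Q)$ be the union over $l\in[1:L]$ of the largest such subset of $Q\cap\mathcal V_l$. It has at most $d$ relays per layer, and (a) is immediate.

For (b), let $i\in\mathcal V_l$ belong to $\langle I\rangle_t\setminus I$. By maximality of the cardinality, $\mathbf h_i=\sum_{j\in I\cap\mathcal V_l}c_j\mathbf h_j$. Exchanging $j$ for $i$ multiplies the volume by $|c_j|$, so $|c_j|\le1$. The Cauchy–Schwarz inequality gives
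$$\mathbf h_i\mathbf h_i^\dagger\preceq d\sum_{j\in I\cap\mathcal V_l}\mathbf h_j\mathbf h_j^\dagger.$$
Let $\mathbf M=\mathbf H_l^{A,B}(\mathbf H_l^{A,B})^\dagger$. Adding $\langle I\rangle_t$ to $A$ replaces $\mathbf M$ by a matrix that is at most $(1+dN)\mathbf M$. Since $\mathbf M$ has rank at most $d$, the term $\phi_l$ grows by at most $d\log(1+dN)$. Summing over the $L$ hops with relay transmitters proves (b). For $\beta_r$, apply the same argument to the rows. ∎

### B. Three Consequences

From now on, put $n=dL$. Let $\beta$ denote either rule. Call a sequence $(I_1,\dots,I_q)$ *nested* if $I_j=\beta(I_1\cup\dots\cup I_j)$ for every $j$.

**Lemma 3.**

(i) $Q\subseteq\langle\beta(Q)\rangle$ for every $Q$.

(ii) If $Q'$ is a uniformly random subset of $Q$, then $\mathbb E\,|Q\setminus\langle\beta(Q')\rangle|\le n$.

(iii) If $Q_1\subseteq\dots\subseteq Q_q$, then $(\beta(Q_1),\dots,\beta(Q_q))$ is nested. At most $2^{nq}$ nested sequences of length $q$ have a given union.

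*Proof.* Part (i) is Theorem 3(a) with $Q'=\beta(Q)\cup\{i\}$.

For (ii), suppose that $i\in Q\setminus\langle\beta(Q')\rangle$. Then $i\notin Q'$ by (i). Also $i\in\beta(Q'\cup\{i\})$, since otherwise (a) would give $\beta(Q')=\beta(Q'\cup\{i\})$, whose span contains $i$. The map $Q'\mapsto Q'\cup\{i\}$ is injective on sets that omit $i$, so
$$\Pr\big(i\notin\langle\beta(Q')\rangle\big)\le\Pr\big(i\in\beta(Q')\big).$$
Summing over $i$ proves (ii).

For (iii), put $I_j=\beta(Q_j)$ and $P_j=I_1\cup\dots\cup I_j$. Then $I_j\subseteq P_j\subseteq Q_j$, so $\beta(P_j)=I_j$. In any nested sequence, $P_j$ determines $I_j$, and $P_{j-1}$ is obtained from $P_j$ by deleting a subset of $I_j$. Starting from $P_q$, there are at most $2^n$ choices at each step. ∎

## V. Theorem 1: A Guarantee for Layered Networks of Bounded Rank

We first show that the loss in Theorem 1 is unavoidable, and then prove the guarantee.

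### A. Tight Examples

Fix an integer $m>L$ and a large number $P$. The network consists of $d$ disjoint copies of the following construction, each with its own source antenna and destination antenna.

Every layer has two relays, called twins, with each label $t\in\{0,1/m,\dots,1\}$. The source antenna has label $0$ and the destination antenna has label $1$. The gain from a node with label $t$ to a node with label $t'$ in the next layer is $P^{(t'-t)/2}$. Each hop of each copy has rank one, so the network has rank $d$.

Divide all rates by $\log P$ and let $P\to\infty$. In one copy, let $y_l$ be the smallest label of a source-side transmitter in layer $l$, or $1$ if there is none. Let $z_l$ be the largest label of a destination-side listener in layer $l$, or $0$ if there is none. Thus $y_0=0$ and $z_{L+1}=1$. The contribution of the copy to $\phi$ tends to
$$\sum_{l=0}^L(z_{l+1}-y_l)_+.\tag{5}$$

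*The full network.* Divide the relays into two classes, each containing one twin of every pair. A fair coin decides which class transmits while the other listens. This schedule is allowed in both modes. Expression (5) is at least $1+\sum_{l=1}^L(z_l-y_l)$.

Fix a cut. Each class contains every label in every layer. So the value of $z_l$ when a class listens is at least the value of $y_l$ when that class transmits, minus $1/m$. Hence $\mathbb E(z_l-y_l)\ge-1/m$, and the normalized $\overline{\mathsf C}$ is at least $d(1-L/m)$ in the limit.

*A subnetwork with at most $k$ relays.* It suffices to bound its FD value. Put $g=1/(2L)$, draw $\theta$ uniformly from $[0,1/2]$, and set $\theta_l=\theta+(l-1)g$. Place a selected relay of layer $l$ on the destination side exactly when its label is at most $\theta_l$. Then $z_l\le\theta_l\le y_l$, and (5) is at most
$$\theta_1+\sum_{l=1}^{L-1}(\theta_{l+1}-y_l)_++1-y_L\ \le\ 1-\sum_{l=1}^L\min(g,\,y_l-\theta_l).$$
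If $k'$ relays are selected in layer $l$ of this copy, then $\Pr(y_l-\theta_l<v)\le2k'v$ for $0\le v\le g$. Sum over the $dL$ pairs of a copy and a layer. The expected cut value is at most
$$d-\int_0^g(dL-2kv)_+\,dv=d\Big(1-\frac{dL^2}{4k}\Big),$$
where we used $k\ge dL^2$. Choosing $m$ large, and then $P$ large, proves (4).

### B. Proof of Lower Bound in Theorem 1

We select relays in rounds. In each round we halve the flow through the relays that have not yet been selected. Put $G=2n\log(1+dN)$.

We need a sample that meets the relays missed by any nested family of selections. For $U_0\subseteq\mathcal N$ and selected sets $I,J$, let
$$Y(I,J)=U_0\setminus\big(\langle I\rangle_t\cup\langle J\rangle_r\big).$$
A *description of length $q$* is a list of pairs $(I_j,J_j)$, $j\in[1:q]$, such that $(I_q,\dots,I_1)$ is nested for $\beta_t$, $(J_1,\dots,J_q)$ is nested for $\beta_r$, and the sets $\bigcup_jI_j$ and $\bigcup_jJ_j$ are disjoint. Their union is the *support* of the description. Its *missed set* is $W=\bigcup_jY(I_j,J_j)$.

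**Lemma 4.** Let $s\ge256n$ and $p\in[0,1]^{U_0}$ with $p(U_0)\le s$. There is $F\subseteq U_0$ with $|F|\le2s$ such that every description of length at most $s/(256n)$ with support in $F$ satisfies
$$p(W\setminus F)\le2|W\cap F|+s/4.$$

The proof is in Appendix B. The next lemma carries out one round.

**Lemma 5.** Suppose that $x$, indexed by $U$, certifies $c$ under $\lambda$, with $x(U)\le\rho$ and $\rho>0$. Let $s\ge256n$. Then there are a set $U'\subseteq U$ with $|U\setminus U'|\le3s$, a schedule $\lambda'$, and a vector $x'$ indexed by $U'$ with $x'(U')\le\rho/2$, such that $x'$ certifies under $\lambda'$ the rate
$$c'=c-G-258\,n\rho/s.$$

*Proof.* Put $w=\rho/s$ and $U_0=\{i\in U:x_i\le w\}$, so that $|U\setminus U_0|\le s$. Apply Lemma 4 with $p_i=x_i/w$ to obtain $F$, and set $U'=U_0\setminus F$.

Under $\lambda'$, the relays outside $F$ follow $\lambda$. Each relay of $F$ transmits or listens according to its own independent fair coin. Write $F=F_t\cup F_r$ for the resulting partition. If $\lambda$ is an HD schedule, so is $\lambda'$.

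*Step 1: a single partition.* Fix a $U'$-partition $(A,O,B)$, and note that $F\subseteq A\cup B$. Given the coins, put
$$I=\beta_t(A\cap F_t),\qquad J=\beta_r(B\cap F_r),\qquad Y=Y(I,J).$$
Form a $U$-partition $(A^\circ,O^\circ,B^\circ)$ by reassigning only the relays of $O\cup F$. Those in $\langle I\rangle_t$ go to $A^\circ$. Of the rest, those in $\langle J\rangle_r$ go to $B^\circ$. The others form $O^\circ=(O\cup F)\cap Y$.

Let $(T,R)$ be a state of $\lambda$, and let $(T',R')$ be the corresponding state of $\lambda'$. Then $I\subseteq A\cap T'$, $J\subseteq B\cap R'$, and
$$A^\circ\cap T\subseteq(A\cap T')\cup\langle I\rangle_t,\qquad B^\circ\cap R\subseteq(B\cap R')\cup\langle J\rangle_r.$$
Two applications of Theorem 3(b) give
$$\phi(A^\circ\cap T,B^\circ\cap R)\le\phi(A\cap T',B\cap R')+G.$$
Average over $(T,R)$, apply (1) to $(A^\circ,O^\circ,B^\circ)$, and then average over the coins. This yields
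$$\phi^{\lambda'}(A,B)\ge c-G-\mathbb E\,x\big((O\cup F)\cap Y\big).$$
Lemma 3(ii), applied to $A\cap F$ and to $B\cap F$, gives
$$\mathbb E\,|F\cap Y|\le2n.\tag{6}$$
Since $x_i\le w$ on $F$, we conclude that
$$\phi^{\lambda'}(A,B)\ge c-G-2nw-\mathbb E\,x(O\cap Y).\tag{7}$$

*Step 2: a chain of partitions.* Suppose that the required $x'$ does not exist. By Lemma 1, some $U'$-chain of width $\tau\le1$ satisfies
$$\int_0^1\phi^{\lambda'}(A_u,B_u)\,du+\tau\rho/2<c-G-258nw.$$
Let $Y_u$ be the set $Y$ of Step 1 for $(A_u,O_u,B_u)$, with the same coins for all $u$. By (7),
$$\mathbb E\int_0^1x(O_u\cap Y_u)\,du>256nw+\tau\rho/2.\tag{8}$$
Each relay lies in $O_u$ for a time at most $\tau$, so the left side is at most $\tau\rho$. It follows that $\tau>512n/s$, and therefore
$$\lceil1/\tau\rceil\le2/\tau<s/(256n).\tag{9}$$

*Step 3: the contradiction.* For $\theta\in[0,\tau)$, consider the times $\theta,\theta+\tau,\theta+2\tau,\dots$ that lie in $[0,1)$. Let $W_\theta$ be the union of the sets $Y_u$ at these times. The sets $O_u$ at these times are pairwise disjoint and avoid $F$. Hence
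$$\int_0^1x(O_u\cap Y_u)\,du\le\int_0^\tau x(W_\theta\setminus F)\,d\theta.\tag{10}$$

As $u$ grows, $A_u\cap F_t$ shrinks and $B_u\cap F_r$ grows. By Lemma 3(iii) and (9), $W_\theta$ is the missed set of a description of length at most $s/(256n)$ with support in $F$. By (6) and (9), $\mathbb E\,|W_\theta\cap F|\le s/128$. Lemma 4 now gives
$$\mathbb E\,x(W_\theta\setminus F)\le w\,(s/64+s/4)<\rho/2.$$
Together with (10), this contradicts (8). ∎

We can now prove (3). Assume $\overline{\mathsf C}>0$ and start from the vector in Lemma 2, with $U=\mathcal N$. In round $j=0,1,\dots$, apply Lemma 5 with
$$\rho_j=2^{-j}L\overline{\mathsf C},\qquad s_j=(3/4)^js_0,\qquad s_0=k/12.$$
Stop on reaching the first index $j^*$ with $s_{j^*}<256n$. The number of rounds performed is $j^*\le\log_{4/3}k\le3\log k$.

Let $K$ be the complement of the final set $U$. Then $|K|\le3\sum_js_j\le k$. Apart from the terms $G$, the certified rate has decreased by at most
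$$\sum_{j\ge0}\frac{258n\rho_j}{s_j}=\frac{774\,nL\overline{\mathsf C}}{s_0}.$$
The remaining flow is at most $\rho_{j^*}\le(3/4)^{j^*}L\overline{\mathsf C}<256\,nL\overline{\mathsf C}/s_0$. By (2),
$$\overline{\mathsf C}(K)\ge\overline{\mathsf C}-\frac{1030\,nL}{s_0}\,\overline{\mathsf C}-3G\log k.$$
This is (3) with $c_0=12360$, and completes the proof of Theorem 1.

## VI. Theorem 2: A Refined Guarantee for Half-Duplex Diamond Networks

With one antenna per node, each side of a cut is summarized by its strongest link. The missed relays then have an interval structure, which lets us replace sampling by exact rounding.

### A. Tight Examples

Take two relays with $(\ell_i,r_i)=(t,1-t)$ for each $t\in\{0,1/m,\dots,1\}$. The calculation of Section V-A with $d=L=1$ gives $\widehat{\mathsf C}\ge1-1/m$.

Consider any $k$ of these relays, with labels $t_1\le\dots\le t_k$. Put $t_0=0$, $t_{k+1}=1$ and $g_j=t_{j+1}-t_j$ for $j\in[0:k]$. Also put $g_{-1}=g_{k+1}=0$. Let cut $j$ have relays $1,\dots,j$ on the destination side. In any state, its value is at most
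$$1-g_j-g_{j-1}\mathbf 1\{\text{relay $j$ transmits}\}-g_{j+1}\mathbf 1\{\text{relay $j+1$ listens}\}.$$
Average these cuts with the weights $g_j$, which sum to one. Relay $j$ contributes $-g_{j-1}g_j$ whether it transmits or listens. So, for every schedule, the minimum cut is at most
$$1-\sum_{j=0}^kg_j^2-\sum_{j=1}^kg_{j-1}g_j=1-\frac12\sum_{j=0}^{k+1}(g_{j-1}+g_j)^2.$$
The $\lceil k/2\rceil+1$ numbers $g_{j-1}+g_j$ with $j$ even sum to one. So do the $\lfloor k/2\rfloor+1$ numbers with $j$ odd. By the Cauchy–Schwarz inequality, the last expression is at most $\alpha_k$. Letting $m\to\infty$ proves the second part of Theorem 2.

### B. Proof of Lower Bound in Theorem 2

We use the following facts from [15, Ch. 19]. A $0/1$ matrix in which the ones of every column are consecutive is totally unimodular. A polytope defined by such a matrix, with integer right-hand sides and integer bounds on the variables, has integer vertices. Finally, by the theorem of Ghouila-Houri, any set of its columns can be given signs so that every row sum lies in $\{-1,0,1\}$.

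Assume $\widehat{\mathsf C}>0$ and put $\delta=2\widehat{\mathsf C}/(k+1)$. Lemma 2, applied to $\widehat\phi$, gives a schedule $\lambda$ and a vector $x$ that certifies $\widehat{\mathsf C}$, with $x(\mathcal N)\le\widehat{\mathsf C}$. Let
$$Z=\{i:x_i>\delta/2\},\qquad U=\mathcal N\setminus Z.$$
For $a,b\ge0$, put $Y(a,b)=\{i\in U:\ell_i>a,\ r_i>b\}$. Call this set *large* if $x(Y(a,b))>\delta$.

*Selecting the relays.* We claim that there are disjoint sets $K_1,K_2\subseteq U$, each meeting every large set, with $|Z|+|K_1|+|K_2|\le k$. If there is no large set, take both empty; then $|Z|<2\widehat{\mathsf C}/\delta=k+1$.

Otherwise, list the distinct inclusion-minimal large sets as $Y_j=Y(a_j,b_j)$. No one of them contains another, so they can be ordered with $a_j$ increasing and $b_j$ decreasing. The indices $j$ with $i\in Y_j$ are then consecutive for each relay $i$. Hence the polytope
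$$\{y\in[0,1]^U:\ y(Y_j)\ge2\text{ for all }j\}$$
has integer vertices.

The vector $y_i=2x_i/\delta$ lies in this polytope and satisfies every covering constraint strictly. So there is a set of fewer than $2x(U)/\delta$ relays that meets every $Y_j$ at least twice. Sign its elements by the theorem of Ghouila-Houri, and let $K_1,K_2$ be the two sign classes. Every $Y_j$ contains both signs. Also
$$|Z|+|K_1|+|K_2|<\frac{2x(Z)}\delta+\frac{2x(U)}\delta\le k+1,$$
which proves the claim.

*Scheduling the relays.* Let $K=Z\cup K_1\cup K_2$. The relays of $Z$ follow $\lambda$. Independently, a fair coin decides whether $K_1$ listens while $K_2$ transmits, or the reverse.

Fix a cut $(A,B)$ of $K$. Let $M_\ell$ be the largest $\ell_i$ among the listening relays of $B\cap Z$. Let $M_r$ be the largest $r_i$ among the transmitting relays of $A\cap Z$. For $h=1,2$, put
$$a^{(h)}=\max_{i\in B\cap K_h}\ell_i,\qquad b^{(h)}=\max_{i\in A\cap K_h}r_i.$$
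By independence, the value of the cut is
$$\frac12\sum_{h=1}^2\Big[\mathbb E\max(a^{(h)},M_\ell)+\mathbb E\max(b^{(h)},M_r)\Big].\tag{11}$$

Fix $h$ and let $O=Y(a^{(h)},b^{(h)})$. This set is disjoint from $K_h$, so it is not large. Put
$$B^\circ=(B\cap Z)\cup\{i\in U:\ell_i\le a^{(h)}\},\qquad A^\circ=\mathcal N\setminus(O\cup B^\circ).$$
Every relay of $A^\circ\cap U$ has $r_i\le b^{(h)}$. Therefore the $h$-th bracket in (11) is at least
$$\widehat\phi^{\lambda}(A^\circ,B^\circ)\ge\widehat{\mathsf C}-x(O)\ge\widehat{\mathsf C}-\delta=\frac{k-1}{k+1}\,\widehat{\mathsf C}.$$
This holds for both values of $h$ and for every cut, which completes the proof of Theorem 2.

## VII. Conclusion

We have shown that the number of relays needed to approach the capacity of a layered network is governed by its depth and by the rank of its hops. In the worst case, $\Theta(dL^2/\varepsilon)$ relays are necessary and sufficient for a fraction $1-\varepsilon$, in both FD and HD, regardless of how many relays are available. For single-antenna HD diamond networks, we determined this number to within one. Whether the fraction $\alpha_k$ is always achievable for $k\ge3$ remains open.

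The main step was to extend the antenna selection view of [1] from one cut to a nested family of cuts. Once the selected relays are known, each cut in such a family costs only $2dL$ further bits to describe, and this yields a guarantee of the optimal order.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The vectors $x\ge0$ with $x(U)\le\rho$ form a compact convex set. By the minimax theorem, there is a distribution $\mu$ on $U$-partitions such that
$$\mathbb E_\mu\,\phi^\lambda(A,B)+\tau\rho<c,\qquad \tau=\max_i\mu(i\in O).$$
Consider all distributions that give each relay the same probabilities of lying in $A$, $O$ and $B$ as $\mu$ does, and whose expectation of $\phi^\lambda$ is no larger. Among them, choose one that maximizes $\mathbb E(|A|-|B|)^2$.

Assign to a relay the value $1$, $0$ or $-1$ according as it lies in $A$, $O$ or $B$. Order partitions coordinatewise by these values. Suppose that the support contains two incomparable partitions. Move a small equal mass from both to their coordinatewise maximum and minimum. These are the $U$-partitions with sides $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$.

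This move preserves the probabilities of each relay. By Property 1, it does not increase $\mathbb E\,\phi^\lambda$. It strictly increases $\mathbb E(|A|-|B|)^2$, because the two values of $|A|-|B|$ keep their sum and move further apart. This is a contradiction, so the support is totally ordered.

Lay out the partitions along $[0,1)$ in decreasing order, each on a half-open interval whose length is its probability. The result is the required chain. ∎

*Proof of Lemma 2.* By Lemma 1 with $\rho=L\overline{\mathsf C}$, it suffices to show that every chain of width $\tau$ satisfies
$$\int_0^1\phi^\lambda(A_u,B_u)\,du\ge(1-L\tau)\,\overline{\mathsf C}.$$
We may assume $L\tau<1$. For $v\in[L\tau,1)$, define a cut of the full network by placing $i\in\mathcal V_l$ on the source side exactly when $v-l\tau<a_i$.

Consider hop $l$ and put $u=v-l\tau\in[0,1)$. The source-side relays of layer $l$ are exactly those in $A_u$. A destination-side relay $j$ of layer $l+1$ satisfies $u\ge a_j+\tau\ge b_j$, so it lies in $B_u$. Since $\lambda$ is optimal, monotonicity gives
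$$\overline{\mathsf C}\le\sum_{l=0}^L\phi_l^\lambda(A_{v-l\tau},B_{v-l\tau}),$$
where $\phi_l^\lambda$ is the contribution of hop $l$ to $\phi^\lambda$. Integrate over $v\in[L\tau,1)$ and use $\phi_l^\lambda\ge0$. ∎

## Appendix B: Proof of Lemma 4

Put each $i\in U_0$ into $F$ independently with probability $p_i$. Repeating a pair in a description changes neither its support nor its missed set. So it suffices to consider descriptions of length exactly $q=\lfloor s/(256n)\rfloor$.

Fix such a description, with $P=\bigcup_jI_j$ and $P'=\bigcup_jJ_j$ contained in $U_0$. Put $W'=W\setminus(P\cup P')$ and $X=|W'\cap F|$. If the description has support in $F$ and violates the stated inequality, then
$$X<p(W')/2-s/8.$$
This event is independent of the event $P\cup P'\subseteq F$. Since
$$\mathbb E\,e^{-X}\le e^{-(1-1/e)p(W')}\le e^{-p(W')/2},$$
Markov's inequality bounds its probability by $e^{-s/8}$. The sets $P$ and $P'$ are disjoint, so the description gives a violation with probability at most
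$$e^{-s/8}\prod_{i\in P}p_i\prod_{i\in P'}p_i.$$

Both sets have at most $nq\le s/256$ elements. By Lemma 3(iii), each is the union of at most $2^{s/256}$ nested sequences. Also
$$\sum_{|P|\le s/256}\ \prod_{i\in P}p_i\le256^{s/256}\prod_{i\in U_0}\Big(1+\frac{p_i}{256}\Big)\le(256e)^{s/256}.$$
Since $\ln(512e)<8$, the probability of any violation is at most
$$(512e)^{s/128}e^{-s/8}\le e^{-s/16}\le e^{-16}.$$
Finally, $\Pr(|F|>2s)\le1/2$. Hence some outcome has both required properties. ∎

## References

[1] Y. H. Ezzeldin, A. Sengupta, and C. Fragouli, "Wireless network simplification: The performance of routing," arXiv:1711.01007, 2017.

[2] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[3] M. Cardone, D. Tuninetti, R. Knopp, and U. Salim, "Gaussian half-duplex relay networks: Improved constant gap and connections with the assignment problem," *IEEE Trans. Inf. Theory*, 2014.

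[4] C. Nazaroglu, A. Özgür, and C. Fragouli, "Wireless network simplification: The Gaussian N-relay diamond network," *IEEE Trans. Inf. Theory*, 2014.

[5] C. Nazaroglu, J. B. Ebrahimi, A. Özgür, and C. Fragouli, "Network simplification: The Gaussian diamond network with multiple antennas," in *Proc. IEEE ISIT*, 2011.

[6] S. Brahma and C. Fragouli, "A simple relaying strategy for diamond networks," in *Proc. IEEE ISIT*, 2014.

[7] M. Cardone, Y. H. Ezzeldin, C. Fragouli, and D. Tuninetti, "Network simplification in half-duplex: Building on submodularity," *IEEE Trans. Inf. Theory*, 2019.

[8] S. Jain, S. Mohajer, and M. Cardone, "Best relay selection in Gaussian half-duplex diamond networks," arXiv:2001.02851, 2020.

[9] S. A. Goreinov and E. E. Tyrtyshnikov, "The maximal-volume concept in approximation by low-rank matrices," *Contemporary Mathematics*, vol. 280, 2001.

[10] A. Raja and P. Viswanath, "Compress-and-forward scheme for relay networks: Backward decoding and connection to bisubmodular flows," *IEEE Trans. Inf. Theory*, 2014.

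[11] B. Gärtner and E. Welzl, "A simple sampling lemma: Analysis and applications in geometric optimization," *Discrete Comput. Geom.*, 2001.

[12] N. Littlestone and M. K. Warmuth, "Relating data compression and learnability," technical report, Univ. of California, Santa Cruz, 1986.

[13] D. Haussler and E. Welzl, "ε-nets and simplex range queries," *Discrete Comput. Geom.*, 1987.

[14] J. Komlós, J. Pach, and G. Woeginger, "Almost tight bounds for ε-nets," *Discrete Comput. Geom.*, 1992.

[15] A. Schrijver, *Theory of Linear and Integer Programming*. Wiley, 1986.
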